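\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\ul}{\underline{\lambda}}

\begin{document}

\subjclass[2020]{11A55, 11K50, 28A78}
\thanks{{\it Keywords}: continued fractions, partial quotients, Hausdorff measure, packing dimension}

\title[Restricted, slowly growing partial quotients]
{Hausdorff measures of sets with\\ restricted, slowly growing partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B\subset\mathbb N$ be infinite with exponent of convergence $\tau$, and let $f(n)\to\infty$. Takahasi proved that the irrationals whose partial quotients satisfy
\[a_n\in B,\quad a_n\leq f(n),\quad a_n\to\infty\]
form a set of Hausdorff dimension $\tau/2$. We show that its measure in this dimension is infinite or zero according as $\sum_{k\in B}k^{-\tau}$ diverges or converges. In the divergent case we determine the Hausdorff measure for every gauge function, provided $f$ grows at most exponentially or $\tau=1$. In the convergent case we find, for every nondecreasing $f$, the second-order term of the critical gauge with its exact constant. We compute the packing dimension for all $B$ and $f$. Finally, for nondecreasing $f$ the set is null or non-$\sigma$-finite for every gauge, and in general no Borel criterion decides which.
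\end{abstract}

\maketitle

\section{Introduction}
Write $\mathbb I=(0,1)\setminus\mathbb Q$, and let $a_1(x),a_2(x),\ldots$ be the partial quotients, or digits, of $x\in\mathbb I$. For an infinite set $B\subset\mathbb N$ put
\[E(B)=\{x\in\mathbb I\colon a_n(x)\in B\text{ for all }n,\ a_n(x)\to\infty\},\]
\[\tau(B)=\inf\Big\{s\geq0\colon\sum_{k\in B}k^{-s}<\infty\Big\}.\]
The study of these sets began with Good's theorem $\dim_HE(\mathbb N)=1/2$ \cite{Goo41}. The inequality $\dim_HE(B)\leq\tau(B)/2$ is due to Hirst \cite{Hir73}. Equality was obtained by Cusick \cite{Cus90} under a density condition, and by Wang and Wu \cite{WW08} in general.

Call $f\colon\mathbb N\to[\min B,\infty]$ {\it admissible} if $f(n)\to\infty$, and put
\[G(B,f)=\{x\in E(B)\colon a_n(x)\leq f(n)\text{ for all }n\}.\]
We allow the value $\infty$, so that $G(B,\infty)=E(B)$. Takahasi \cite{Tak23} proved that
\begin{equation}\label{tak}
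\dim_HG(B,f)=\tau(B)/2\quad\text{for every admissible }f.
\end{equation}
This formula has since been extended to semi-regular and Hurwitz continued fractions by Nakajima and Takahasi \cite{NT1,NT2}. It was extended to infinite iterated function systems by Gonz\'alez Robert, Hussain, Shulga and Takahasi \cite{GHST}, following the work of Cao, Wang and Wu \cite{CWW13} on $E(B)$.

These results concern Hausdorff dimension, which does not detect $f$. They leave open the measure in the critical dimension, and whether the restriction $a_n\leq f(n)$ is also harmless on finer scales. We answer these questions.

A {\it gauge} is a continuous nondecreasing function $h\colon[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. Let $\HH^h$ be the associated Hausdorff measure, written $\HH^s$ when $h(r)=r^s$, and put
\[d(h)=\limsup_{r\to0}\frac{\log h(r)}{\log r}\in[0,\infty].\]
Our first theorem identifies all gauges for which $G(B,f)$ stays large however slowly $f$ grows. The series below counts as convergent if $d(h)=\infty$.

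\begin{theorem}\label{main}
Let $B\subset\mathbb N$ be infinite and let $h$ be a gauge.
\begin{itemize}
\item[(a)] If $\sum_{k\in B}k^{-2d(h)}=\infty$, then $G(B,f)$ has non-$\sigma$-finite $\HH^h$-measure for every admissible $f$.
\item[(b)] If $\sum_{k\in B}k^{-2d(h)}<\infty$, then there is an admissible $f_0$ such that $\HH^h(G(B,f))=0$ for every admissible $f\leq f_0$. For $h(r)=r^s$ one can take $f_0=\infty$.
\end{itemize}
In particular, for every admissible $f$ and every $s>0$,
\[\HH^s(G(B,f))=\begin{cases}\infty&\text{if }\sum_{k\in B}k^{-2s}=\infty,\\ 0&\text{if }\sum_{k\in B}k^{-2s}<\infty.\end{cases}\]
\end{theorem}

This contains \eqref{tak}. We next fix $f$ and vary $h$. Let $\mathcal N_r(X)$ be the largest number of points of $X$ with mutual distances at least $r$. Put $D_n=\{1/k\colon k\in B,\ k\leq f(n)\}$ and
\[\beta(B,f)=\lim_{L\to\infty}\ \sup_{n\geq L}\ \sup_{0<r\leq e^{-Ln}}\frac{\log\mathcal N_r(D_n)}{\log(1/r)}.\]

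\begin{theorem}\label{pack}
For every infinite $B\subset\mathbb N$ and every admissible $f$, the packing dimension of $G(B,f)$ satisfies
\[\dim_PG(B,f)=\max\Big\{\frac{\tau(B)}2,\beta(B,f)\Big\}=\sup\{d(h)\colon\HH^h(G(B,f))>0\}.\]
\end{theorem}

Since $\mathcal N_r(D_n)\leq\min\{f(n),2r^{-1/2}+1\}$, we always have $\beta\leq1/2$, and $\beta=0$ if $\log f(n)=O(n)$. Unlike the Hausdorff dimension, the packing dimension can depend on $f$. For the set of squares it is $1/4$ if $\log f(n)=O(n)$, and $1/3$ otherwise. Indeed, $\{k^{-2}\colon k\in\mathbb N\}$ has box dimension $1/3$, and passing to $D_n$ changes $\mathcal N_r$ by at most $1$ when $r\geq1/f(n)$.

Theorems~\ref{main} and \ref{pack} immediately give the following.

\begin{corollary}\label{all}
The dichotomy
\[\HH^h(G(B,f))=\begin{cases}\infty&\text{if }d(h)\leq\tau(B)/2,\\0&\text{if }d(h)>\tau(B)/2\end{cases}\]
holds for all gauges $h$ if and only if $\sum_{k\in B}k^{-\tau(B)}=\infty$ and $\beta(B,f)\leq\tau(B)/2$. The second condition holds whenever $\log f(n)=O(n)$ or $\tau(B)=1$.
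\end{corollary}

For example, this determines all Hausdorff measures of $G(B,f)$, for all $f$, when $B$ is $\mathbb N$, an arithmetic progression or the set of primes.

When the critical series converges, the answer depends on $f$ and on the spacing of $B$. Write $\tau=\tau(B)$ and $\alpha=\tau/2$, and suppose that $\sigma=\sum_{k\in B}k^{-\tau}<\infty$. Then $\alpha>0$. With $\delta_x$ the unit mass at $x$, put
\[\mu_B=\delta_0+\sum_{k\in B}k^{-\tau}\delta_{1/k},\qquad
\rho(k)=\log\sup_{k^{-2}\leq r\leq1}\frac{\mu_B([1/k-r,1/k+r])}{r^\alpha}.\]
The number $\rho(k)$ measures how crowded $B$ is near $k$. Define
\[A(y,z)=\{k\in B\colon k\leq y,\ \rho(k)\leq z\},\]
\[\varepsilon(y,z)=\max\Big\{\epsilon\in[0,\alpha]\colon\sum_{k\in A(y,z)}k^{-\tau+2\epsilon}\leq1+\sigma\Big\}.\]
Informally, $\varepsilon(y,z)$ is the dimension lost by using only digits from $A(y,z)$.

Let $\psi\colon[0,\infty)\to(0,\infty)$ be an unbounded nondecreasing $C^1$ function with $\psi'(t)\to0$ as $t\to\infty$. For $c>0$ let $h_c$ be a gauge with
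\[h_c(r)=r^{\alpha}\exp\big(c\,\psi(\log(1/r))\big)\quad\text{for small }r>0.\]
Write $f(v)=f(\lceil v\rceil)$ for real $v>0$, and set
\begin{equation}\label{kappa}
\kappa=\sup_{\eta>0}\ \inf_R\ \limsup_{t\to\infty}\frac1{\psi(t)}\left(R(t)+\int_0^t\varepsilon\big(f(\eta\psi(v)),R(v)\big)\,dv\right),
\end{equation}
where $R$ ranges over the Borel functions $[0,\infty)\to[0,\infty)$.

\begin{theorem}\label{conv}
Suppose that $\sum_{k\in B}k^{-\tau}<\infty$, and let $f$ be admissible and nondecreasing. Then $\HH^{h_c}(G(B,f))=0$ if $c<\kappa$, and $\HH^{h_c}(G(B,f))=\infty$ if $c>\kappa$.
\end{theorem}

The constant $\kappa$ depends only on the values of $\psi$ at large $t$, and it can be evaluated.

\begin{corollary}\label{ex}
Let $B$ and $f$ be as in Theorem~\ref{conv}.
\begin{itemize}
\item[(a)] If $\log f(n)=O(n)$, then
\[\kappa=\lim_{\eta\to0}\limsup_{t\to\infty}\frac1{\psi(t)}\int_0^t\varepsilon\big(f(\eta\psi(v)),\infty\big)\,dv.\]
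\item[(b)] If $\psi(t)=\sqrt t$, then $\kappa=\infty$. Thus $E(B)$ is null for every gauge $r^{\alpha}\exp(c\sqrt{\log(1/r)})$.
\item[(c)] Suppose that $\#(B\cap[1,y])\asymp y/(\log y)^\gamma$ with $\gamma>1$. If $f(n)\asymp n^a$ with $a>0$ and $\psi(t)=t\log\log t/\log t$, then $\kappa=(\gamma-1)/(2a)$. If $\log f(n)/n\to\infty$ and $\psi(t)=\sqrt{t\log t}$, then $\kappa=\sqrt{\gamma-1}$.
\end{itemize}
\end{corollary}

Part (c) applies with $\gamma=2$ to the primes of prime index.

It is natural to hope for a zero-infinity law with a single series test covering all $B$, $f$ and $h$. Our last theorem proves the law for nondecreasing $f$, and shows that there is no such test.

\begin{theorem}\label{law}
{\rm (a)} Let $B$ be infinite, $f$ admissible and nondecreasing, and $h$ any gauge. Then the $\HH^h$-measure of $G(B,f)$ is zero or non-$\sigma$-finite.

{\rm (b)} There exist a nondecreasing $f$, a gauge $h$ and a compact family $\mathcal B\subset\{0,1\}^{\mathbb N}$ of infinite sets, for each of which $f$ is admissible, such that $\{B\in\mathcal B\colon\HH^h(G(B,f))=0\}$ is not a Borel set.
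\end{theorem}

Any criterion formed from countably many sums, limits and suprema defines a Borel set. So some restriction on $B$, $f$ or $h$ is unavoidable in a test of that kind. We leave open which alternative occurs at $c=\kappa$ in Theorem~\ref{conv}, and whether Theorem~\ref{law}(a) needs the monotonicity of $f$.

Several ingredients come from earlier work. The use of finite blocks of $B$ with weight at least one, in Theorem~\ref{main}(a), is taken from \cite{Tak23}; see also \cite{JR12}. The case of power gauges in Theorem~\ref{main}(b) is the covering argument of \cite{Hir73}. Divergence of the critical series is the hereditary regularity of Mauldin and Urba\'nski \cite{MU96}. Packing dimension formulas involving the box dimension of $\{1/k\}$, with no upper bound on the digits, are due to Mauldin and Urba\'nski \cite{MU99} and Jordan and Rams \cite{JR12}. Our upper bound in Theorem~\ref{pack} adapts their covering. For gauge criteria for other Diophantine sets, see \cite{OR06,Sim}.

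The proof of Theorem~\ref{conv} rests on two observations. First, a large digit $k$ concentrates mass at intermediate scales, so it can be used only after a margin $e^{\rho(k)}$ has been gained in the mass estimate. This accounts for $R$ in \eqref{kappa}. Second, runs of small digits raise $n$, and hence $f(n)$, at little cost. This accounts for $f(\eta\psi)$. Section~2 fixes notation and Section~3 constructs the weights used for Theorem~\ref{conv}. The theorems are proved in Sections~4--6.

\section{Notations}
Let $\phi_k(y)=1/(k+y)$ on $[0,1]$. For a word $\omega=(a_1,\ldots,a_n)$, possibly empty, put $\phi_\omega=\phi_{a_1}\circ\cdots\circ\phi_{a_n}$. The $n$-cylinder $I(\omega)=\phi_\omega([0,1])$ has length at most $2^{1-n}$. We write $(\omega,k)$ for $\omega$ followed by $k$, and $|V|$ for the diameter of a set $V$. With
\[\lambda(\omega)=\prod_{i=1}^na_i^{-2},\qquad\ul(\omega)=\prod_{i=1}^n(a_i+1)^{-2},\]
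we have
\begin{equation}\label{der}
\ul(\omega)\leq|\phi_\omega'|\leq\lambda(\omega),\qquad\sup|\phi'_\omega|\leq4\inf|\phi'_\omega|.
\end{equation}
The first estimate is the chain rule. The second follows from $|\phi_\omega'(y)|=(q_n+yq_{n-1})^{-2}$, where $q_{n-1}\leq q_n$ are the denominators of the convergents \cite{Khi64}.

Suppose $y,y'\in\mathbb I$ have first digits $k<l$ and second digits at least $2$. Then $1/y-k$ and $1/y'-l$ lie in $(0,1/2)$, and so
\begin{equation}\label{sep}
\frac1{4l^2}\leq\frac14\Big(\frac1k-\frac1l\Big)\leq|y-y'|\leq2\Big(\frac1k-\frac1l\Big).
\end{equation}
The {\it stem} of a set $V\subset\mathbb I$ with $|V|>0$ is the longest common prefix of the expansions of its points.

For upper bounds we use the sets
\[X_{N,m}=\{x\in\mathbb I\colon a_n(x)\in B,\ N\leq a_n(x)\leq f(n+m)\text{ for all }n\}.\]
For any $N$ and $m_0$,
\begin{equation}\label{red}
G(B,f)\subset\bigcup_{m\geq m_0}\bigcup_{\omega\in\mathbb N^m}\phi_\omega(X_{N,m}),
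\end{equation}
and the maps $\phi_\omega$ do not increase distances. A set is $\HH^h$-null as soon as it has covers $\{V_i\}$ with $\sum h(|V_i|)$ arbitrarily small.

For lower bounds we use the mass distribution principle \cite{Fal}. Let $\mu$ be a finite nonzero measure without atoms, carried by $\Lambda$. If $\mu(V)\leq Ch(|V|)$ for all small $V\subset\Lambda$, then $\mu\leq C\HH^h$ on $\Lambda$. Hence if
\begin{equation}\label{mdp}
\mu(V)=o(h(|V|))\quad\text{as }|V|\to0,\ V\subset\Lambda,
\end{equation}
then sets of finite $\HH^h$-measure are $\mu$-null, and $\Lambda$ has non-$\sigma$-finite $\HH^h$-measure.

\section{Weights on restricted $1$-cylinders}
In this section we assume $\sigma<\infty$ and put $\sigma_N=\sum_{k\in B,\,k\geq N}k^{-\tau}$, so that $\sigma_N\to0$. Parts (c) and (d) below show that discarding small digits changes the loss of dimension only by a factor close to $1$.

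\begin{lemma}\label{weights}
Let $\delta\in(0,1)$, $N\in\mathbb N$ and $z<\infty$. Write $\varepsilon=\varepsilon(y,z)$ and $A=A(y,z)\cap[N,\infty)$.
\begin{itemize}
\item[(a)] $\alpha\log k\leq\rho(k)\leq\tau\log k+\log(1+\sigma)$ for $k\in B$. In particular $A(y,z)$ is finite.
\item[(b)] $\varepsilon(y,z)$ is nonincreasing in each variable and tends to $0$ as $y,z\to\infty$. Moreover $z\,\varepsilon(\infty,z)\to\infty$ as $z\to\infty$.
\item[(c)] $\sum_{k\in A}k^{-\tau+2(1-\delta)\varepsilon}\leq(1+\sigma)\sigma_N^\delta$.
\item[(d)] If $(1+\delta)\varepsilon\leq\alpha$, $\sigma N^{2\varepsilon}\leq\sigma+1/2$ and $\sigma_N^\delta\leq1/8$, then there is a probability vector $(p_k)_{k\in A}$ with $p_k\leq(k+1)^{-\tau+2(1+\delta)\varepsilon}$.
\end{itemize}
\end{lemma}
\begin{proof}
For the lower bound in (a) take $r=1/k$. For the upper bound use $r\geq k^{-2}$.

The monotonicity in (b) is clear. The sets $A(y,z)$ increase to $B$, and $\sum_{k\in B}k^{-\tau+2\epsilon}=\infty$ for every $\epsilon>0$. Hence $\varepsilon(y,z)\to0$. For fixed $C>0$, (a) gives $k^{2C/z}\leq e^{2C/\alpha}$ on $A(\infty,z)$. By dominated convergence $\sum_{k\in A(\infty,z)}k^{-\tau+2C/z}\to\sigma$, so $\varepsilon(\infty,z)\geq C/z$ for large $z$.

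By H\"older's inequality the sum in (c) is at most $(1+\sigma)^{1-\delta}\sigma_N^\delta$.

In (d) we have $\varepsilon<\alpha$, so $\sum_{k\in A(y,z)}k^{-\tau+2\varepsilon}=1+\sigma$. The terms with $k<N$ contribute at most $\sigma+1/2$. Put $S=\sum_{k\in A}k^{-\tau+2(1+\delta)\varepsilon}$. H\"older's inequality gives $1/2\leq(S\sigma_N^\delta)^{1/(1+\delta)}$, whence $S\geq2$. The exponent in $S$ lies in $[-1,0]$, so the sum is still at least $1$ after $k$ is replaced by $k+1$. Normalizing its terms gives $(p_k)$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{pack}}
\subsection*{Proof of Theorem~\ref{main}(a)}
Put $d=d(h)\leq1/2$. Choose finite sets $A_j\subset B\cap(j,\infty)$ with $\sum_{k\in A_j}(k+1)^{-2d}>1$. Then choose $1\geq s_1\geq s_2\geq\cdots$ with $s_j>d$ and $\sum_{k\in A_j}(k+1)^{-2s_j}\geq1$. Thus $\#A_j\geq2$, and $A_j$ carries a probability vector with entries $p^{j}_k\leq(k+1)^{-2s_j}$.

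Put $M_j=\max A_j$. Since $s_j>d$, we have $r^{s_j}/h(r)\to0$ as $r\to0$. So we can choose $n_1<n_2<\cdots$ with
\[f(n)\geq M_j\ \text{ for }n>n_j,\qquad M_j^2r^{s_j}\leq h(r)/j\ \text{ for }r\leq2^{1-n_j}.\]
Let $\Lambda\subset G(B,f)$ consist of the points with $a_n=\min B$ for $n\leq n_1$ and $a_n\in A_j$ for $n_j<n\leq n_{j+1}$. Let $\mu$ be the measure on $\Lambda$ under which the latter digits are independent with laws $p^j$.

Let $V\subset\Lambda$ have stem $\omega$, of length $n\in[n_j,n_{j+1})$. By \eqref{der} and \eqref{sep},
\[\ul(\omega)/(4M_j^2)\leq|V|\leq2^{1-n_j}.\]
In particular $j\to\infty$ as $|V|\to0$. With $C=(\min B+1)^{2n_1}$,
\[\mu(V)\leq C\ul(\omega)^{s_j}\leq4CM_j^2|V|^{s_j}\leq4Ch(|V|)/j.\]
Since $\Lambda$ has no isolated points, this also shows that $\mu$ has no atoms. Hence \eqref{mdp} applies. \qed

\subsection*{Proof of Theorem~\ref{main}(b)}
Put $d=\min\{d(h),1\}>0$, and take $N\in B$, $N\geq2$, with $\sum_{k\in B,\,k\geq N}k^{-2d}<1/2$. The covers by $n$-cylinders show that $\HH^d(X_{N,m})=0$ for every $f$ and $m$. By \eqref{red} this settles the case $h(r)=r^s$.

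For general $h$, fix an integer $M\geq N$ and choose $s\in(0,d)$ with $\sum_{k\in B\cap[N,M]}k^{-2s}\leq1$. For $r<1$ consider the words $\omega$ over $B\cap[N,M]$ which satisfy $\lambda(\omega)\leq r$ and have no proper prefix doing so. None is a prefix of another, so $\sum\lambda(\omega)^s\leq1$. As $\lambda(\omega)>r/M^2$, there are at most $M^{2s}r^{-s}$ of them.

Since $s<d(h)$, we have $\liminf_{r\to0}h(r)r^{-s}=0$. A suitable $r$ therefore gives a finite family of cylinders with $\sum h(|I(\omega)|)\leq1/M$. For some $\ell_M$, this family covers all points whose first $\ell_M$ digits lie in $B\cap[N,M]$.

The function $f_0(n)=\min\{M\geq N\colon M+\ell_M\geq n\}$ is admissible. If $f\leq f_0$ and $M\geq m$, then the family just constructed covers $X_{N,m}$. Hence $\HH^h(X_{N,m})=0$, and \eqref{red} finishes the proof. \qed

\subsection*{Proof of Theorem~\ref{pack}}
Write $G=G(B,f)$ and $\beta=\beta(B,f)$. Recall that $\dim_PG$ is the infimum of the numbers $s$ such that $G$ is covered by countably many sets of upper box dimension at most $s$ \cite{Fal}. A set of upper box dimension less than $d(h)$ is $\HH^h$-null. So $\HH^h(G)>0$ implies $d(h)\leq\dim_PG$.

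Let $s>\max\{\tau(B)/2,\beta\}$. By the definition of $\beta$ and the monotonicity of $\mathcal N_r$ in $r$, there is $L$ with
\[\mathcal N_r(D_n)\leq e^{sLn}r^{-s}\quad\text{for }n\geq L,\ 0<r\leq1.\]
Choose $N\geq2$ with $e^{sL}\sum_{k\in B,\,k\geq N}k^{-2s}\leq1/2$. Let $m\geq L$, $r<1$ and $x\in X_{N,m}$. Let $\omega$, of length $n$, be the longest prefix of $x$ with $\lambda(\omega)>r$. Then $x$ lies within $r$ of $\phi_\omega(1/a_{n+1}(x))\in\phi_\omega(D_{n+m+1})$. Thus the points $x$ with a given $\omega$ are covered by $\mathcal N_{r/\lambda(\omega)}(D_{n+m+1})$ intervals of length $4r$. The total number of intervals is at most
\[r^{-s}\sum_{n\geq0}e^{sL(n+m+1)}\Big(\sum_{k\in B,\,k\geq N}k^{-2s}\Big)^n\leq2e^{sL(m+1)}r^{-s}.\]
By \eqref{red}, $\dim_PG\leq s$.

By Theorem~\ref{main}(a), the supremum in the statement is at least $\tau(B)/2$. It remains to find, for $0<s<\beta$, a gauge with $d(h)\geq s$ and $\HH^h(G)>0$.

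Write $B=\{b_1<b_2<\cdots\}$ and $n_0=0$. We choose integers $n_j$ and finite sets $A_j$ inductively. Let $C_j$ exceed $(k+1)^2$ for $k=b_j$ and for all $k\in A_1\cup\cdots\cup A_{j-1}$. By the definition of $\beta$ there are $n_j>n_{j-1}$ and $\delta_j>0$ such that $f(n)\geq b_{j+1}$ for $n>n_j$,
\[\mathcal N_{\delta_j}(D_{n_j})\geq\delta_j^{-s}\geq4j,\qquad 4C_j^{n_j}<\delta_j^{-1/j},\]
and the numbers $r_j=\delta_j^{1+1/j}$ decrease. Take a set $A_j\subset B\cap(j,f(n_j)]$ with $\#A_j\geq\delta_j^{-s}/2$ whose reciprocals are $\delta_j$-separated.

Let $a_n=b_j$ for $n_{j-1}<n<n_j$, and choose $a_{n_j}\in A_j$ uniformly and independently. This defines a probability measure $\mu$ on $G$ without atoms. By \eqref{der} and \eqref{sep}, two such points which first differ at position $n_i$ are more than $r_i$ apart. So an interval of length $r_j$ has measure at most $2\delta_j^s$. The gauge $h(r)=\sup_x\mu([x,x+r])$ therefore satisfies $d(h)\geq s$ and $\HH^h(G)\geq1$. \qed

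\section{Proofs of Theorem~\ref{conv} and Corollary~\ref{ex}}
Replacing $\psi$ by $c\psi$ divides $\kappa$ by $c$, so we may take $c=1$. After changing $\psi$ on a bounded interval, we may assume that $\psi'\leq\alpha$ and that $h=h_1$ satisfies
\[h(e^{-t})=e^{-\alpha t+\psi(t)}\quad\text{for all }t\geq0.\]

\subsection*{The case $\kappa>1$}
Fix $\eta>0$ and $\delta\in(0,1)$ such that the upper limit in \eqref{kappa} exceeds $(1+\delta)/(1-\delta)$ for every $R$. Put $\ell=3/\eta$, and choose $N\geq2$ with $e^\ell(1+\sigma)\sigma_N^\delta\leq1/2$. By \eqref{red} it suffices to show that $\HH^h(X_{N,m})=0$ for each $m$.

Fix $m$ and $C>0$, and write $t(\omega)=-\log\lambda(\omega)$. We define a tree $\mathcal T$ of words and a function $u$ on it recursively. The root is the empty word, where $u=0$. For $\omega\in\mathcal T$ of length $n$ put
\[z(\omega)=C+(1+\delta)\psi(t(\omega))-u(\omega),\qquad\varepsilon_\omega=\varepsilon(f(n+m+1),z(\omega)).\]
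The children of $\omega$ are the words $(\omega,k)$ with $k\geq N$ and $k\in A(f(n+m+1),z(\omega))$, and
\[u(\omega,k)=u(\omega)+\ell+2(1-\delta)\varepsilon_\omega\log k.\]
Put $w(\omega)=e^{-\alpha t(\omega)+u(\omega)}$. By Lemma~\ref{weights}(c), the sum of $w$ over the children of $\omega$ is at most $w(\omega)/2$. Hence
\begin{equation}\label{wsum}
\sum_{\omega\in\mathcal T}w(\omega)\leq2.
\end{equation}

We claim that $\mathcal T$ has no infinite branch. Suppose it has one, and let $t_n,u_n,z_n,\varepsilon_n$ be the values at its word of length $n$. Then $t_n\to\infty$, and Lemma~\ref{weights}(a) gives $0<t_{n+1}-t_n\leq2z_n/\alpha$. As $z_n>0$, we have $\ell n\leq u_n\leq C+2\psi(t_n)$. Hence $n+m+1\leq\eta\psi(t_n)$ for large $n$.

Define $R=z_n$ on $[t_n,t_{n+1})$. For large $n$ the integrand in \eqref{kappa} is at most $\varepsilon_n$ on this interval. So for $t\in[t_n,t_{n+1})$,
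\[\begin{split}
R(t)+\int_0^t\varepsilon\big(f(\eta\psi(v)),R(v)\big)\,dv
&\leq z_n+\frac{u_n}{1-\delta}+\frac{2\varepsilon_nz_n}\alpha+O(1)\\
&\leq\frac{1+\delta}{1-\delta}\psi(t)+\frac{2\varepsilon_nz_n}\alpha+O(1).
\end{split}\]
Now $z_n=O(\psi(t_n))$, and by Lemma~\ref{weights}(b) $\varepsilon_n$ is small whenever $n$ and $z_n$ are both large. As $\psi(t_n)\to\infty$, it follows that $\varepsilon_nz_n=o(\psi(t_n))$. This contradicts the choice of $\eta$ and $\delta$, and proves the claim.

Every $x\in X_{N,m}$ thus has a longest prefix $\omega\in\mathcal T$, and its next digit $k$ satisfies $\rho(k)>z(\omega)$. Fix $\omega\in\mathcal T$, and write $t=t(\omega)$ and $z=\max\{z(\omega),0\}\leq C+2\psi(t)$. We cover the cylinders $I(k)$ with $k\in B$ and $\rho(k)>z(\omega)$.

Those with $k\geq e^{z/\alpha}$ lie in $[0,e^{-z/\alpha}]$. Finitely many others remain, and only when $z=z(\omega)$. Each of these lies in an interval $J$ centered at $1/k$, of radius $r\in[k^{-2},1]$, with $r^\alpha\leq e^{-z}\mu_B(J)$. Pass to a subfamily of the intervals $J$ which has the same union and covers no point more than twice, and cut each into two halves. Altogether we obtain a cover by intervals of lengths $r_i\in[e^{-2z/\alpha},1]$ with
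\[\sum_ir_i^\alpha\leq(5+4\sigma)e^{-z}.\]
Since $\psi'\to0$, there is $C_0$, independent of $C$ and $\omega$, such that
\[\psi(t+2z/\alpha)\leq\psi(t)+\delta z/2+C_0\leq(1+\delta)\psi(t)+C/2+C_0.\]
Intersect the covering intervals with $[0,1]$ and apply $\phi_\omega$. The images have lengths at most $e^{-t}r_i$, and
\[\sum_ih(e^{-t}r_i)\leq(5+4\sigma)e^{-\alpha t-z(\omega)+\psi(t+2z/\alpha)}\leq(5+4\sigma)e^{C_0-C/2}w(\omega).\]
Summing over $\omega$ by \eqref{wsum} and letting $C\to\infty$ gives $\HH^h(X_{N,m})=0$.

\subsection*{The case $\kappa<1$}
Fix $\kappa_1$ and $\delta>0$ with $\kappa<\kappa_1-\delta$ and $\kappa_1+2\delta<1$.

\smallskip
{\it Step 1: letting $\eta$ tend to zero.} We find a Borel function $R\geq0$ and an unbounded nondecreasing positive function $g=o(\psi)$ such that, for large $t$,
\begin{equation}\label{RU}
R(t)+U(t)\leq\kappa_1\psi(t),\quad\text{where }U(t)=\int_0^t\varepsilon\big(f(g(v)),R(v)\big)\,dv.
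\end{equation}

Take $\eta_j\downarrow0$. There are functions $R_j$ with $R_j+U_j\leq(\kappa_1-\delta)\psi$ eventually, where $U_j$ is the integral in \eqref{kappa} for $\eta_j$ and $R_j$. The numbers $\liminf_{t\to\infty}U_j/\psi$ lie in $[0,1]$. After passing to a subsequence, any two of them differ by less than $\delta$. Then $\liminf_{t\to\infty}(U_j-U_{j+1})/\psi<\delta$.

Starting with $T_1=d_1=0$, we can therefore choose $T_{j+1}>T_j+1$ such that
\[d_{j+1}:=d_j+U_j(T_{j+1})-U_{j+1}(T_{j+1})\leq\delta\psi(T_{j+1}),\]
and $R_{j+1}+U_{j+1}\leq(\kappa_1-\delta)\psi$ on $[T_{j+1},\infty)$. On $[T_j,T_{j+1})$ put $R=R_j$ and $g_0=\eta_j\psi$. On this interval $\int_0^t\varepsilon(f(g_0),R)\,dv=U_j(t)+d_j$, so \eqref{RU} holds for $t\geq T_2$ with $g_0$ in place of $g$. By monotonicity it also holds for
\[g(t)=\sqrt{\psi(t)}+\sup_{v\leq t}g_0(v).\]

\smallskip
{\it Step 2: the measure.} Put
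\[t^+=t+4\psi(t)/\alpha,\quad z(t)=(\kappa_1+\delta)\psi(t)-U(t),\quad\epsilon(t)=\varepsilon\big(f(g(t^+)),z(t)\big).\]
Since $\psi'\to0$, we have $\psi(t^+)/\psi(t)\to1$. For large $t$, \eqref{RU} gives $\delta\psi(t)\leq z(t)\leq\psi(t)$, and $R(v)\leq z(t)$ for $v\in[t,t^+]$. By Lemma~\ref{weights}(b), $\epsilon(t)\to0$ and
\begin{equation}\label{riem}
\epsilon(t)(v-t)\leq U(v)-U(t)\quad\text{for }v\in[t,t^+].
\end{equation}
Choose a nondecreasing integer-valued function $b(t)\to\infty$ growing so slowly that
\[\epsilon(t)\log b(t)\to0,\qquad g(t^+)\log(b(t)+1)=o(\psi(t)).\]
For large $t$, Lemma~\ref{weights}(d) gives a probability vector $p^t$ on the set $A(f(g(t^+)),z(t))\cap[b(t),\infty)$. For $k$ in this set, Lemma~\ref{weights}(d) and (a) give
\begin{equation}\label{pt}
p^t_k\leq(k+1)^{-\tau+2(1+\delta)\epsilon(t)},\qquad t+2\log(k+1)\leq t^+.
\end{equation}

We generate an expansion as follows. The first $n_0$ digits equal $\min B$, where $n_0$ is large. Suppose a word $\omega$ of length $n\geq n_0$ has been generated, and put $t=-\log\ul(\omega)\geq n$.
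\begin{itemize}
\item If $n<g(t^+)$, the next digit is the largest element of $B$ not exceeding $\min\{b(t),f(n+1)\}$. We call this a {\it waiting step}.
\item If $n\geq g(t^+)$, the next digit is drawn with law $p^t$.
\end{itemize}
In both cases the new digit is at most $f(n+1)$, because $f$ is nondecreasing. The new digits tend to infinity, and they are all at least $2$ if $n_0$ is large. We obtain a probability measure $\mu$ on the set $\Lambda\subset G(B,f)$ of possible outcomes.

\smallskip
{\it Step 3: the estimate.} Let $\omega$ be a generated word and $t=-\log\ul(\omega)$. We add up the contributions of its digits to $\log\mu(I(\omega))+\alpha t$. The first $n_0$ digits contribute a constant. There are at most $g(t^+)$ waiting steps, each contributing at most $\log(b(t)+1)$. By \eqref{pt} and \eqref{riem}, a random step which raises $-\log\ul$ from $v$ to $v'$ contributes at most $(1+\delta)(U(v')-U(v))$. Hence, uniformly in $\omega$,
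\begin{equation}\label{cyl}
\mu(I(\omega))\leq\exp\big(-\alpha t+(1+\delta)U(t)+o(\psi(t))\big).
\end{equation}
Since $U(t)=O(\psi(t))=o(t)$, the measure $\mu$ has no atoms.

Let $V\subset\Lambda$ have stem $\omega$. The step after $\omega$ is then random. Let $k_1<k_2$ be the least and the greatest next digit occurring in $V$, and put $r=1/k_1-1/k_2\in[k_2^{-2},1]$. By \eqref{der} and \eqref{sep},
\[|V|\geq e^{-t}r/4\geq e^{-t^+}/4.\]
So $t\to\infty$ as $|V|\to0$, and $h(|V|)\geq(e^{-t}r/4)^\alpha e^{\psi(t)}$. By \eqref{pt}, $p_k^t\leq k^{-\tau}e^{o(\psi(t))}$. As $\rho(k_2)\leq z(t)$, this yields
\[\sum_{k_1\leq k\leq k_2}p_k^t\leq r^\alpha e^{z(t)+o(\psi(t))}.\]
Finally $(1+\delta)U(t)+z(t)\leq(\kappa_1+2\delta)\psi(t)$. Together with \eqref{cyl} these bounds give
\[\frac{\mu(V)}{h(|V|)}\leq\exp\big((\kappa_1+2\delta-1+o(1))\psi(t)\big)\to0.\]
Thus \eqref{mdp} holds, and Theorem~\ref{conv} is proved. \qed

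\subsection*{Proof of Corollary~\ref{ex}}
(a) By monotonicity, the supremum in \eqref{kappa} is the limit as $\eta\to0$, and $\kappa$ is at least the stated value. For the converse take $R=\tau\log f(\eta\psi)+\log(1+\sigma)$. By Lemma~\ref{weights}(a) the integrand becomes $\varepsilon(f(\eta\psi),\infty)$, while $\limsup R/\psi=O(\eta)$.

(b) If $\limsup R/\psi=\infty$, then the upper limit in \eqref{kappa} is infinite. Otherwise $R(v)\leq C\sqrt v$ for large $v$, and the integrand is at least $\varepsilon(\infty,C\sqrt v)$. By Lemma~\ref{weights}(b), the integral divided by $\sqrt t$ then tends to infinity.

(c) Here $\tau=1$. We first show that
\begin{equation}\label{asym}
\varepsilon(y,\infty)\sim\frac{(\gamma-1)\log\log y}{2\log y},\qquad\varepsilon(\infty,z)\sim\frac{(\gamma-1)\log z}{4z}.
\end{equation}
Put $Y=\log y$ and $2\epsilon=\theta\log Y/Y$ with $\theta>0$, and consider $\sum_{k\in B,\,k\leq y}k^{-1+2\epsilon}$. For $16\leq k\leq y$ we have $k^{2\epsilon}\leq(\log k)^\theta$. If $\theta<\gamma-1$, the sum therefore tends to $\sigma$ by dominated convergence. If $\theta>\gamma-1$, choose $\zeta<1$ with $\zeta\theta>\gamma-1$. By partial summation, the terms with $k>y^\zeta$ contribute at least a constant times $Y^{\zeta\theta+1-\gamma}$, which tends to infinity. This proves the first formula.

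If $k^{-2}\leq r\leq1/(2k)$, then $[1/k-r,1/k+r]$ contains at most $5k^2r$ atoms of $\mu_B$, each of mass at most $2/k$. For larger $r$ we use the total mass $1+\sigma$. With Lemma~\ref{weights}(a) this gives $\rho(k)=\frac12\log k+O(1)$, and the second formula follows from the first.

For $f(n)\asymp n^a$ and $\psi(t)=t\log\log t/\log t$, the integrand in (a) is asymptotic to $(\gamma-1)\log\log v/(2a\log v)$. Hence $\kappa=(\gamma-1)/(2a)$.

Now let $\log f(n)/n\to\infty$ and $\psi(t)=\sqrt{t\log t}$. For $R=\theta\psi$ with $\theta>0$, we have $A(f(\eta\psi),R)=A(\infty,R)$ eventually. By \eqref{asym}, the integral in \eqref{kappa} is then asymptotic to $(\gamma-1)\psi(t)/(4\theta)$, so the upper limit equals $\theta+(\gamma-1)/(4\theta)$. For any $R$ with $\limsup R/\psi=\theta<\infty$, comparison with $\theta'\psi$ as $\theta'\downarrow\theta$ shows that the upper limit is at least this number, read as $\infty$ if $\theta=0$. The minimum over $\theta$ is $\sqrt{\gamma-1}$. \qed

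\section{Proof of Theorem~\ref{law}}
\subsection*{Part (a)}
Suppose $\HH^h(G(B,f))>0$. We use Frostman's lemma in the following form \cite[\S II]{Car67}: a Borel set of positive $\HH^h$-measure carries a finite nonzero measure $\mu$ with $\mu(J)\leq h(|J|)$ for all intervals $J$. By Egorov's theorem there is a compact $K\subset G(B,f)$ with $\mu(K)>0$ on which $a_n\to\infty$ uniformly. We spread out $\mu$ by inserting small digits at random places.

Fix $2\leq c_1<c_2<\cdots$ in $B$ and put $L_j=4^{j+2}(c_j+1)^{2j+2}$. Choose $n_1<n_2<\cdots$ such that $a_n>c_j$ on $K$ for $n>n_j$, and $n_j-n_{j-1}\geq jL_j$ for $j\geq2$. Shrinking $K$, we may assume that it lies in one $n_1$-cylinder.

Given $x\in K$ and integers $i_j\in(n_j,n_{j+1}]$, insert $c_j$ immediately before $a_{i_j}(x)$ for every $j$. Let $\Lambda$ be the set of resulting points. No digit moves to an earlier position, $c_j<a_{i_j}(x)$, and $f$ is nondecreasing. Hence $\Lambda\subset G(B,f)$.

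Call the positions $n_j+j,\ldots,n_{j+1}+j$ the $j$th {\it window}. The inserted digit $c_j$ is the unique smallest digit in this window. So a point of $\Lambda$ determines $x$ and $(i_j)$. Let $\pi\colon\Lambda\to K$ be the map deleting the inserted digits. Let $\nu$ be the measure on $\Lambda$ obtained from $\mu|_K$ by choosing the $i_j$ uniformly and independently. It has no atoms.

We claim that if $z,z'\in\Lambda$ first differ in the $j$th window, then
\begin{equation}\label{lip}
|\pi z-\pi z'|\leq L_j|z-z'|.
\end{equation}
Let $\omega$ be the stem of $\{z,z'\}$, and let $\omega_*$ be $\omega$ without its inserted digits. There are at most $j$ of these. Applying \eqref{der} to them and to the pieces between them gives
\[\sup|\phi_{\omega_*}'|\leq4^{j+1}(c_j+1)^{2j}\inf|\phi'_\omega|.\]
Write $z=\phi_\omega(y)$ and $\pi z=\phi_{\omega_*}(y_*)$, and similarly for $z'$. If neither $y$ nor $y'$ begins with an inserted digit, then $|y_*-y_*'|\leq8|y-y'|$ by \eqref{sep}. Otherwise one of them begins with $c_j$, and $|y_*-y_*'|\leq1\leq4(c_j+1)^2|y-y'|$. This proves \eqref{lip}.

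Let $V\subset\Lambda$ with $|V|>0$, and let the $j$th window be the first in which the points of $V$ do not all agree. Each digit takes finitely many values on $\Lambda$, so $j\to\infty$ as $|V|\to0$. Two points of $V$ either differ in the $j$th window, or both differ there from a third point of $V$. By \eqref{lip}, $\pi(V)$ is therefore covered by $2L_j$ intervals of length $|V|$. Since $i_{j-1}$ is constant on $V$, for $j\geq2$ we get
\[\nu(V)\leq\frac{2L_jh(|V|)}{n_j-n_{j-1}}\leq\frac2jh(|V|).\]
Thus \eqref{mdp} holds for $\nu$. \qed

\subsection*{Part (b)}
Put $n_1=1$, $n_2=2$, and for $j\geq1$,
\[Y_j=2^{18(j+1)n_{j+1}},\qquad Z_j=n_{j+2}=Y_j^{20^j},\qquad r_j=Z_j^{-8}.\]
Define
\[f(n)=Z_j^6\ \text{ for }n_j\leq n<n_{j+1},\qquad h(r)=\inf_{j\geq1}\,(1+r/r_j)\,r_j^{1/4}.\]
Then $h$ is a concave gauge with $h(r_j)\leq2r_j^{1/4}$.

A {\it labelling} $L$ assigns to each $v\in\{0,1\}^j$, $j\geq1$, an integer $L(v)\in[0,j]$. Write $v^-$ for $v$ without its last symbol. Call $L$ {\it divergent} if there are $v_j\in\{0,1\}^j$ with $v_j^-=v_{j-1}$ and $L(v_j)\to\infty$. We construct sets $B_L$ such that
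\begin{equation}\label{iff}
\HH^h(G(B_L,f))>0\iff L\text{ is divergent}.
\end{equation}

Assign the numbers $Y_j,Y_j^2,\ldots,Y_j^{2^j}$ to the words $v\in\{0,1\}^j$ in lexicographic order, and call them $\xi_v$. Starting from $K_\emptyset=S_\emptyset=1$, define
\[K_v=Z_j^5\xi_v^2,\quad d_v=r_jK_v^2K_{v^-}^2,\quad P_v=\frac{Z_j^2\,2^{n_jL(v)}}{S_{v^-}},\quad S_v=P_v\xi_v,\]
\[B_v=\{K_v+id_v+i'\colon0\leq i<P_v,\ 0\leq i'<\xi_v\},\qquad B_L=\bigcup_vB_v.\]
We have $Y_j\leq Z_j^{1/20}$, $\xi_v\leq Z_j^{1/10}$, $2^{jn_j}\leq Y_j$, and $Z_{j-1}^{12}\leq Y_j$ for $j\geq2$. By induction, $K_v,d_v,P_v,S_v$ are integers and powers of $2$, with
\[P_v\leq Z_j^2Y_j,\quad S_v\leq Z_j^3,\quad d_v\geq2\xi_v,\quad P_vd_v\leq K_v.\]
Thus $\#B_v=S_v$ and $B_v\subset[K_v,2K_v]\subset[Z_j^5,Z_j^6]$, and the sets $B_v$ are disjoint. We say that the elements of $B_v$ have {\it level} $j$. In $G(B_L,f)$, digits of level at least $j$ occur only at positions $n\geq n_j$. Moreover,
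\begin{equation}\label{small}
\sum_{k\in B_L}k^{-4/9}\leq\sum_{j\geq1}2^jY_jZ_j^{1/90-2/9}\leq\sum_{j\geq1}Z_j^{-1/9}\leq\frac12.
\end{equation}

\smallskip
{\it Sufficiency in \eqref{iff}.} Let $(v_j)$ be as in the definition of divergence, and put $L_j=L(v_j)$. Choose a nondecreasing sequence $(b_j)_{j\geq2}$ in $B_L$ with $b_j\to\infty$, $b_j\leq Z_{j-1}^6$ and $\log b_j=o(L_j)$. Let $a_n=b_j$ for $n_{j-1}<n<n_j$, and choose $a_{n_j}\in B_{v_j}$ uniformly and independently. This defines a probability measure $\mu$ on $G(B_L,f)$.

Let $j$ be large and $v=v_j$. Since $Z_{j-2}=n_j$, every prefix $\omega$ of length $n_j-1$ satisfies
\[\ul(\omega)\geq K_{v^-}^{-2}2^{-o(n_jL_j)}\geq Y_j^{-2}.\]
By \eqref{der} and \eqref{sep}, points with different such prefixes are more than $r_j$ apart. Consider points with the same prefix $\omega$ whose next digits in $B_v$ have indices $i_1\neq i_2$. Their distance is at least
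\[\frac{\ul(\omega)|i_1-i_2|d_v}{32K_v^2}\geq|i_1-i_2|\,r_j2^{-o(n_jL_j)}.\]
Hence an interval of length $r_j$ has measure at most $2^{o(n_jL_j)}/(S_{v^-}P_v)$, which is at most $r_j^{1/4}$ for large $j$. So there is $C$ with $\mu(V)\leq C(1+|V|/r_j)r_j^{1/4}$ for all $j$ and all intervals $V$. This means $\mu(V)\leq Ch(|V|)$, and $\HH^h(G(B_L,f))>0$.

\smallskip
{\it Necessity in \eqref{iff}.} Define the {\it cost} of a cover by $M$ intervals of length $r_j$ to be $Mr_j^{1/4}$. If sets $E_j$ have such covers with summable costs, then $\HH^h(\limsup E_j)=0$. We apply this three times. By \eqref{small}, at most $2r_j^{-2/9}$ words over $B_L$ satisfy $\lambda(\omega)>r_j$.

For $x\in G(B_L,f)$, let $\omega_j(x)$ be the prefix preceding the first digit of level at least $j$. Its length is at least $n_j-1$. Call $x$ {\it $j$-regular} if $\lambda(\omega_j(x))>r_j$ and this digit has level exactly $j$. In that case let $B_{v_j(x)}$ be the block containing it.

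If $x$ is not $j$-regular, then there is $\omega$ with $\lambda(\omega)>r_j$ such that either $x\in\phi_\omega([0,r_j])$, or $x\in I(\omega,k)$ with $k\leq Z_{j-1}^6$ and $\lambda(\omega,k)\leq r_j$. This gives a cover of cost $r_j^{1/36-o(1)}$. So $\HH^h$-almost every $x$ is $j$-regular for all large $j$.

Next fix $v\in\{0,1\}^j$ and $\omega$ with $\lambda(\omega)>r_j$. The cylinders $I(\omega,k)$, $k\in B_v$, with a given index $i$ lie in an interval of length $\xi_v/K_v^2\leq r_j$. All of them together lie in an interval of length $P_vr_j\lambda(\omega)K_{v^-}^2$. So for any $\theta\in[0,1]$ they are covered by at most
\[1+P_v\big(\lambda(\omega)K_{v^-}^2\big)^\theta\]
intervals of length $r_j$. The terms $1$ have total cost at most $2^{j+1}r_j^{1/36}$. This remains summable after multiplication by $2^j$, so we omit these terms below.

Consider the points which are $(j-1)$-regular and $j$-regular, with $v_{j-1}(x)=u$ and $v_j(x)=v$. The word $\omega_j(x)$ contains a digit from $B_u$. Deleting it leaves a word $\omega'$ of length $n(\omega')\geq n_j-2$. Since $P_u/P_{v^-}\leq2^{jn_{j-1}}Z_{j-2}^3=2^{o(n_j)}$, the cost of covering these points is at most
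\begin{equation}\label{cost}
2^{n_jL(v)}\frac{S_u}{S_{v^-}}\Big(\frac{K_{v^-}}{K_u}\Big)^{2\theta}\Sigma
\leq2^{n_jL(v)+o(n_j)}\Big(\frac{\xi_u}{\xi_{v^-}}\Big)^{1-4\theta}\Sigma.
\end{equation}
Here $\Sigma=\sum(n(\omega')+1)\lambda(\omega')^\theta$, summed over the words $\omega'$ which occur. By \eqref{small}, $\Sigma\leq4$ for $\theta\geq2/9$.

If $u\neq v^-$, take $\theta=2/9$ when $\xi_u<\xi_{v^-}$, and $\theta=1/2$ otherwise. Then $(\xi_u/\xi_{v^-})^{1-4\theta}\leq Y_{j-1}^{-1/9}=2^{-2jn_j}$. So \eqref{cost} is summable over all such $u,v$ and $j$. Hence almost every $x$ satisfies $v_j(x)^-=v_{j-1}(x)$ for all large $j$.

Finally fix $\ell,m\in\mathbb N$, and choose $N$, depending only on $\ell$ and $L$, with $\sum_{k\in B_L,\,k\geq N}k^{-1/2}\leq2^{-\ell-1}$. Restrict to the points with $a_n\geq N$ for all $n>m$, and take $\theta=1/4$. Then for large $j$,
\[\Sigma\leq\sum_{n\geq n_j-2}(n+1)2^{-(\ell+1)(n-m)}=2^{-(\ell+1)n_j+o(n_j)}.\]
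So \eqref{cost} is summable over all $j$ and all $v$ with $L(v)\leq\ell$, where $u=v^-$. Taking the union over $m$ and $\ell$, we find that $L(v_j(x))\to\infty$ for almost every $x$. If $G(B_L,f)$ is not null, it contains a point with all three properties, and $L$ is divergent. This proves \eqref{iff}.

\smallskip
The map $L\mapsto B_L$ is continuous on the compact space of labellings. Let $\mathcal B$ be its image. Given a tree $\mathcal T$ of finite sequences of nonnegative integers, write each binary word uniquely as
\[v=0^{k_1}1\,0^{k_2}1\cdots0^{k_m}1\,0^k.\]
Put $L(v)=m$ if $(k_1,\ldots,k_m)\in\mathcal T$, and $L(v)=0$ otherwise. Then $L$ depends continuously on $\mathcal T$, and it is divergent exactly when $\mathcal T$ has an infinite branch. The trees with an infinite branch do not form a Borel set \cite[Theorem~27.1]{Kec95}. By \eqref{iff}, the set $\{B\in\mathcal B\colon\HH^h(G(B,f))=0\}$ is not Borel either. \qed

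\begin{thebibliography}{99}
\bibitem{CWW13} C.-Y. Cao, B.-W. Wang and J. Wu, The growth speed of digits in infinite iterated function systems, Studia Math. {\bf 217} (2013), 139--158.
\bibitem{Car67} L. Carleson, {\it Selected problems on exceptional sets}, Van Nostrand, 1967.
\bibitem{Cus90} T. W. Cusick, Hausdorff dimension of sets of continued fractions, Quart. J. Math. Oxford {\bf 41} (1990), 277--286.
\bibitem{Fal} K. Falconer, {\it Fractal geometry}, third edition, Wiley, 2014.
\bibitem{GHST} G. Gonz\'alez Robert, M. Hussain, N. Shulga and H. Takahasi, Restricted slowly growing digits for infinite iterated function systems, arXiv:2312.17388.
\bibitem{Goo41} I. J. Good, The fractional dimensional theory of continued fractions, Proc. Cambridge Philos. Soc. {\bf 37} (1941), 199--228.
\bibitem{Hir73} K. E. Hirst, Continued fractions with sequences of partial quotients, Proc. Amer. Math. Soc. {\bf 38} (1973), 221--227.
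\bibitem{JR12} T. Jordan and M. Rams, Increasing digit subsystems of infinite iterated function systems, Proc. Amer. Math. Soc. {\bf 140} (2012), 1267--1279.
\bibitem{Kec95} A. S. Kechris, {\it Classical descriptive set theory}, Springer, 1995.
\bibitem{Khi64} A. Ya. Khinchin, {\it Continued fractions}, University of Chicago Press, 1964.
\bibitem{MU96} R. D. Mauldin and M. Urba\'nski, Dimensions and measures in infinite iterated function systems, Proc. London Math. Soc. {\bf 73} (1996), 105--154.
\bibitem{MU99} R. D. Mauldin and M. Urba\'nski, Conformal iterated function systems with applications to the geometry of continued fractions, Trans. Amer. Math. Soc. {\bf 351} (1999), 4995--5025.
\bibitem{NT1} Y. Nakajima and H. Takahasi, Hausdorff dimension of sets with restricted, slowly growing partial quotients in semi-regular continued fractions, arXiv:2209.08318.
\bibitem{NT2} Y. Nakajima and H. Takahasi, A problem of Hirst for the Hurwitz continued fraction and the Hausdorff dimension of sets with restricted slowly growing digits, arXiv:2504.11144.
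\bibitem{OR06} L. Olsen and D. L. Renfro, On the exact Hausdorff dimension of the set of Liouville numbers. II, Manuscripta Math. {\bf 119} (2006), 217--224.
\bibitem{Sim} D. Simmons, A Hausdorff measure version of the Jarn\'ik--Schmidt theorem in Diophantine approximation, arXiv:1509.03885.
\bibitem{Tak23} H. Takahasi, Hausdorff dimension of sets with restricted, slowly growing partial quotients, Proc. Amer. Math. Soc. {\bf 151} (2023), 3645--3653.
\bibitem{WW08} B.-W. Wang and J. Wu, A problem of Hirst on continued fractions with sequences of partial quotients, Bull. London Math. Soc. {\bf 40} (2008), 18--22.
\end{thebibliography}

\end{document}
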